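\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exampl}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Real}{\mathbb R}
\newcommand{\Int}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\tG}{\mathcal G}
\newcommand{\mcP}{\mathcal P}
\newcommand{\mcF}{\mathcal F}
\newcommand{\lm}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\xl}[2]{{}^{[#2]}{#1}}
\newcommand{\prim}[2]{[\![#1,#2]\!]}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\Lay}{Lay}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Newt}{Newt}

\begin{document}

\title{Primary decomposition and lifting of layered cycles}
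\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14T10, 14T20; Secondary 14C25, 16Y60}
\keywords{Layered tropical algebra, initial degenerations, primary polynomials, unique factorization, algebraic cycles, tropical lifting.}

\begin{abstract}
We define layered cycles, of any dimension, by two axioms involving only the residue field and the value group. They form a free Abelian group on the primary cycles, and they are precisely the layered tropicalizations of algebraic cycles. This holds over every algebraically closed field with a nontrivial real valuation, mixed characteristic included, and with integer coefficients. Thus the only obstruction to lifting a compatible system of initial cycles is positivity. In codimension one, every layered polynomial in several indeterminates is uniquely a product of integer powers of irreducible primary polynomials, and separable polynomials factor uniquely into irreducibles.
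\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

Tropicalization records the orders of magnitude of the points of a variety over a valued field, and forgets their leading coefficients. The layered algebra of Izhakian, Knebusch and Rowen \cite{IKR} attaches a ``layer'' to each tropical number. When the layers are taken in the residue field, as in Sheiner's example \cite[\S10]{IKR} and in Parker's exploded semiring \cite{Par}, the leading coefficients are retained.

Two purposes of this refinement were an intrinsic description of varieties and a workable theory of factorization. In one indeterminate the factorization theory is satisfactory: by a theorem of Sheiner, presented in \cite[\S7]{IKR}, a polynomial is uniquely a product of primary polynomials, one for each corner root. In several indeterminates unique factorization fails, and the matter is left open in \cite[\S10]{IKR}. The varieties of \cite[\S6]{IKR} are arbitrary intersections of corner loci, and include sets such as a single ray, which do not come from algebraic geometry. One would like to know which layered objects do come from algebraic geometry, and how they decompose.

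We answer both questions at the level of cycles. There are three objectives:
\begin{itemize}
\item Define layered cycles intrinsically, and extend primary decomposition to all dimensions and codimensions.
\item Show that every layered cycle is the tropicalization of an algebraic cycle.
\item Obtain unique factorization for polynomials in several indeterminates, in the forms in which it is true.
\end{itemize}

The results are arranged as follows. After recalling initial degenerations in \S\ref{back}, we define layered cycles in \S\ref{cycles}. A layered cycle assigns to each tropical point a cycle on the torus over the residue field, in such a way that moving the point slightly degenerates the cycle in the corresponding direction. The primary cycles are those obtained from one subvariety placed at one point.

In \S\ref{decomp} we prove that the primary cycles form a basis (Theorem~\ref{free}), and give a closed formula for the decomposition (Theorem~\ref{formula}).

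The main result, Theorem~\ref{lift}, is proved in \S\ref{lifting}: \emph{every layered cycle lifts to an algebraic cycle}. Over Puiseux series this follows at once from primary decomposition. In mixed characteristic a primary cycle may have no effective lift at all, and we construct a lift with signs by a double induction.

Polynomials are treated in \S\ref{poly}. Up to monomials they are the effective layered divisors, and Theorem~\ref{factor} gives their factorization theory. The examples of \S\ref{majex} show that negative exponents, and negative coefficients in the lift, cannot be avoided. We do not characterize the layered cycles that have an \emph{effective} lift. That problem is already delicate for curves of genus one, cf.~\cite{Sp}. What we prove is that it has no additive obstruction, and that it becomes solvable after a complete intersection is added (Corollary~\ref{ci}).

Let us indicate the relation to earlier work. The family of all initial degenerations of a variety is studied in \cite{Pay}, and as a ``fine tropical variety'' in \cite{MxS}. Our compatibility axiom is of the same kind as the prelog conditions of \cite{NS} and \cite{BBG}. The closest predecessor of Theorem~\ref{free} is the theorem of Allermann, Hampe and Rau \cite{AHR} that an unlayered tropical cycle is a sum of translated fan cycles. We use the same idea of induction on lineality; the layers supply a canonical basis. The proof of Theorem~\ref{lift} starts from Cayley's classical device of presenting a variety as a divisor in a cylinder over its projection. The new point is to control the lift at all tropical points simultaneously.

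\section{Background}\label{back}

\subsection{Layers from a valued field}

Throughout, $K$ is an algebraically closed field with a nontrivial real valuation and residue field $k$. To conform with max-plus notation, $\nu:K^\times\to\tG$ denotes the negative of the valuation. Its image $\tG\subseteq\Real$ is divisible. We fix a multiplicative section $\gamma\mapsto t^\gamma$ of $\nu$. The \textbf{layer} $s(c)\in k^\times$ of $c\in K^\times$ is the residue of $ct^{-\nu(c)}$. In the notation of \cite{IKR}, the element $c$ tropicalizes to $\xl{\nu(c)}{s(c)}\in R(k,\tG)$.

Let $T=\mathbb G_m^n$. For $0\ne f=\sum_u c_u\lm^u\in K[T]$ and $a\in\Real^n$, put
$$\nu_f(a):=\max_u\big(\nu(c_u)+\langle u,a\rangle\big),\qquad
\inn_af:=\sum_{\nu(c_u)+\langle u,a\rangle=\nu_f(a)}s(c_u)\lm^u\ \in k[T].$$
Then $\nu_{fg}=\nu_f+\nu_g$ and $\inn_a(fg)=\inn_af\,\inn_ag$. The value of the tropicalized polynomial at the point of $R(k,\tG)^n$ with coordinates $a\in\tG^n$ and layers $\ell\in T(k)$ is
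\begin{equation}\label{eval}
\xl{\nu_f(a)}{(\inn_af)(\ell)}.
\end{equation}
So the initial forms of $f$, taken together, constitute its layering map.

\subsection{Initial degenerations}

A \textbf{subvariety} is closed, reduced and irreducible. A \textbf{$d$-cycle} is a finite $\Int$-linear combination of subvarieties of dimension $d$; its \textbf{components} are those with nonzero coefficient. We write $[Y]$ for the cycle of a pure-dimensional scheme $Y$.

For a closed subscheme $X\subseteq T_K$, the initial forms at $a$ of the elements of its ideal define the \textbf{initial degeneration} $\inn_aX\subseteq T_k$. For $a\in\tG^n$ this is the special fiber of the closure of $t^{-a}X$ over the valuation ring. The same definition, for the trivial valuation on $k$, gives $\inn_vY$ for $Y\subseteq T_k$ and $v\in\Real^n$.

A \textbf{subdivision} is a finite polyhedral complex with support $\Real^n$, whose cells are defined by inequalities $\langle u,a\rangle\le\gamma$ with $u\in\Int^n$ and $\gamma\in\tG$. The relative interior $\sigma^\circ$ of each cell meets $\tG^n$. We need the following known facts.

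\begin{prop}\label{known} $ $
\begin{enumerate}
\item An initial degeneration of a subvariety of dimension $d$ is empty or of pure dimension $d$. Hence $\inn_a$ and $\inn_v$ extend linearly to operations on $d$-cycles.
\item For $X\subseteq T_K$, the scheme $\inn_aX$ is constant on the open cells of a subdivision, and $\inn_{a+\ve v}X=\inn_v\inn_aX$ for all small $\ve>0$. The same holds for subschemes of $T_k$, with a rational fan as subdivision.
\item If $Y\subseteq T_k$ is pure-dimensional, then $[\inn_vY]=\inn_v[Y]$.
\item Let $X\subseteq T_K$ and $W\subseteq T_k$ be subvarieties of dimensions $d+1$ and $d$, let $a\in\tG^n$, and let $f\in K[T]$ be nonzero on $X$. Write $[\inn_aX]=\sum m_VV$, and suppose that $\inn_af$ is nonzero on every component $V$ containing $W$. Then the coefficient of $W$ in $\inn_a(\dv f|_X)$ is
$$\sum_{V\supset W}m_V\,\ord_W\big((\inn_af)|_V\big).$$
\end{enumerate}
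\end{prop}

For (i) and (ii), see \cite[\S\S2.4--2.6]{MS} and \cite{Gu}. In (iii) we may take $v\in\Int^n$, by (ii). Then $\inn_vY$ is a fiber of a flat family over the affine line, and \cite[Lemma~1.7.2]{Fu} applies. Part (iv) is the compatibility of proper intersection multiplicities with specialization over a valuation ring of rank one \cite[\S4.4]{OP}, applied to $X$ and the hypersurface of $f$. (The multiplicity in the special fiber has the stated form by \cite[Lemma~A.2.7]{Fu}.)

\subsection{Cylinders}

\begin{defn}
For a subvariety $W\subseteq T_k$, let $S_W$ be the largest subtorus leaving $W$ invariant, let $N_W\subseteq\Real^n$ be the span of its cocharacters, and let $\delta(W):=\dim N_W$. We call $W$ a \textbf{cylinder} if $\delta(W)>0$.
\end{defn}

Clearly $\delta(W)\le\dim W$. Since every subtorus is a direct factor, a cylinder has the form $\overline W\times\mathbb G_m$ in suitable monomial coordinates.

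\begin{lem}\label{stab} $ $
\begin{enumerate}
\item If $v'\in N_W$, then $\inn_{v+v'}W=\inn_vW$ for all $v$. In particular, $\inn_{v'}W=W$.
\item Every component $W'$ of $\inn_vW$ satisfies $N_{W'}\supseteq N_W+\Real v$.
\item If $T=T'\times T''$, then $\inn_{(a',a'')}(X'\times T'')=\inn_{a'}X'\times T''$, for $X'$ in $T'_K$ or in $T'_k$.
\end{enumerate}
\end{lem}

\begin{proof}
A subscheme is invariant under a subtorus $S$ iff its ideal is homogeneous for the grading by characters of $S$. The initial form of a polynomial is the sum of the initial forms of some of its homogeneous parts. So the initial ideal of a homogeneous ideal is generated by initial forms of homogeneous elements, and is again homogeneous. This gives (iii). It also gives (i), since $v'$ is constant on the support of an $S_W$-homogeneous polynomial.

It follows as well that $\inn_vW$ is $S_W$-invariant. Its ideal is moreover homogeneous for the grading by $\Int^n/(\Int^n\cap v^\perp)$, which is the character lattice of a subtorus whose cocharacter space contains $v$. A connected group preserves each component of an invariant subscheme, yielding (ii).
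\end{proof}

\section{Layered cycles}\label{cycles}

We come to the basic definition. It involves only $k$ and $\tG$.

\begin{defn}\label{laycyc}
A \textbf{layered $d$-cycle} is a family $Z=(Z_a)_{a\in\tG^n}$ of $d$-cycles on $T_k$ satisfying:
\begin{center}
\fbox{\parbox{0.84\textwidth}{
\begin{itemize}
\item[C1.] There is a subdivision such that $Z_a$ has a constant value $Z_\sigma$ on $\sigma^\circ\cap\tG^n$, for each cell $\sigma$.
\item[C2.] For all $a,v\in\tG^n$, we have $Z_{a+\ve v}=\inn_vZ_a$ for all sufficiently small rational $\ve>0$.
\end{itemize}}}
\end{center}
A subdivision as in C1 is \textbf{adapted} to $Z$. We say that $Z$ is \textbf{effective} if all coefficients of all the $Z_a$ are nonnegative, and \textbf{separable} if they all lie in $\{0,1\}$.
\end{defn}

Passing to common refinements, we see that the layered $d$-cycles form an Abelian group.

\begin{exampl}
The \textbf{layered tropicalization} of a $d$-cycle $X$ on $T_K$ is
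$$\Lay(X):=(\inn_aX)_{a\in\tG^n}.$$
It is a layered cycle, by Proposition~\ref{known}(i)--(iii). We say that $Z$ \textbf{lifts} if $Z=\Lay(X)$ for some cycle $X$. The layered cycles that lift form a subgroup.
\end{exampl}

\begin{exampl}
For a subvariety $W\subseteq T_k$ and $a\in\tG^n$, the \textbf{primary cycle} $\prim Wa$ is given by
$$\prim Wa_b:=[\inn_{b-a}W],\qquad b\in\tG^n.$$
It is an effective layered cycle, for the same reason. By Lemma~\ref{stab}(i), it depends only on $W$ and the coset $a+N_W$. We extend the notation linearly to the case where $W$ is a cycle.
\end{exampl}

\begin{lem}\label{triang}
If $\delta(W')\le\delta(W)$, then the coefficient of $W'$ in $[\inn_vW]$ is $1$ when $W'=W$ and $v\in N_W$, and is $0$ otherwise.
\end{lem}

\begin{proof}
For $v\in N_W$ we have $\inn_vW=W$. For $v\notin N_W$, every component of $\inn_vW$ has larger $\delta$ than $W$, by Lemma~\ref{stab}(ii).
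\end{proof}

\begin{lem}\label{along}
Let $\sigma$ be a cell of a subdivision adapted to $Z$, and let $a,b\in\sigma^\circ\cap\tG^n$. Then $b-a\in N_W$ for every component $W$ of $Z_\sigma$.
\end{lem}

\begin{proof}
Axiom C2 gives $Z_\sigma=\inn_{b-a}Z_\sigma$. So $W$ is a component of $\inn_{b-a}W_0$ for some $W_0$, and Lemma~\ref{stab}(ii) applies.
\end{proof}

\section{Primary decomposition}\label{decomp}

\subsection{The primary basis}

\begin{thm}[Primary decomposition]\label{free}
The group of layered $d$-cycles is free Abelian. A basis consists of the primary cycles $\prim Wa$, where $W$ runs over the $d$-dimensional subvarieties of $T_k$, and $a$ runs over $\tG^n/(\tG^n\cap N_W)$.
\end{thm}

\begin{proof}
Let $Z\ne0$ be a layered cycle. By C1, only finitely many subvarieties occur as components of the $Z_b$. Let $r$ be the least value of $\delta$ among them. Take one of them, $W$, with $\delta(W)=r$, and let $m_W(b)$ be its coefficient in $Z_b$. By C2 and Lemma~\ref{triang},
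\begin{equation}\label{loc}
m_W(b+\ve v)=m_W(b)\qquad\text{for $v\in N_W\cap\tG^n$ and small rational $\ve>0$.}
\end{equation}

Fix $b\in\tG^n$ and $u\in N_W\cap\Int^n$, and consider the function $\gamma\mapsto m_W(b+\gamma u)$ on $\tG$. By C1 it is constant on the open intervals between finitely many break points. These points lie in $\tG$, since $\tG$ is divisible. By \eqref{loc}, the value at each break point equals the values on both sides of it. So the function is constant. The vectors $\gamma u$ generate $N_W\cap\tG^n$, and therefore
\begin{equation}\label{coset}
m_W\text{ is constant on each coset of }N_W\cap\tG^n.
\end{equation}
By Lemma~\ref{along}, each open cell on which $m_W\neq0$ meets just one coset. Hence $m_W$ is nonzero on only finitely many cosets.

Subtract from $Z$ the finite sum $\sum m_W(a)\prim Wa$, taken over all such $W$ and all such cosets. In view of Lemma~\ref{triang}, every component of the difference has $\delta>r$. Since $\delta\le d$, we reach zero after at most $d+1$ steps.

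For independence, take a nontrivial relation, and a term $\prim Wa$ occurring in it with $\delta(W)$ minimal. By Lemma~\ref{triang}, no other term contributes to the coefficient of $W$ at the point $a$, a contradiction.
\end{proof}

\begin{cor}\label{vertex}
If $W$ is not a cylinder, the coefficient of $\prim Wa$ in the primary decomposition of $Z$ is the coefficient of $W$ in $Z_a$. In particular, there are only finitely many pairs $(W,a)$ such that $W$ is a component of $Z_a$ and is not a cylinder.
\end{cor}

\begin{proof}
Apply Lemma~\ref{triang} to each term of the decomposition.
\end{proof}

\subsection{A closed formula}

We use the Euler valuation $\chi$, the linear functional on the span of the indicator functions of closed polyhedra that takes the value $1$ on each nonempty one \cite[\S I.7]{Ba}. By induction on faces, $\chi(\sigma^\circ)=0$ for a translated cone $\sigma$ that is not an affine subspace. If $\sigma$ is a polyhedron containing no line, Euler's relation for its bounded faces likewise gives $\chi(\sigma^\circ)=(-1)^{\dim\sigma}$ when $\sigma$ is bounded, and $\chi(\sigma^\circ)=0$ otherwise. The next formula is an analog of the Brianchon--Gram relation.

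\begin{thm}\label{formula}
Take a subdivision adapted to $Z$ whose cells contain no lines, and points $a_\sigma\in\sigma^\circ\cap\tG^n$. Then
$$Z=\sum_{\sigma\ \mathrm{bounded}}(-1)^{\dim\sigma}\prim{Z_\sigma}{a_\sigma}.$$
\end{thm}

\begin{proof}
For any adapted subdivision, put $\Phi(Z):=\sum_\sigma\chi(\sigma^\circ)\prim{Z_\sigma}{a_\sigma}$. By Lemma~\ref{along}, this does not depend on the points $a_\sigma$. By additivity of $\chi$ it is unchanged under refinement, and so does not depend on the subdivision. Hence $\Phi$ is additive.

For $Z=\prim Wa$, use the fan of Proposition~\ref{known}(ii), translated by $a$. Only its minimal cell contributes. This cell is an affine subspace through $a$, so $\Phi(Z)=Z$. By Theorem~\ref{free}, $\Phi$ is the identity.
\end{proof}

\subsection{Separable cycles}

A nonzero effective layered cycle is \textbf{irreducible} if it is not the sum of two nonzero effective layered cycles.

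\begin{prop}\label{sep}
Every effective layered cycle $Z$ is a finite sum of irreducible ones. If $Z$ is separable, this decomposition is unique.
\end{prop}

\begin{proof}
Fix a subdivision adapted to $Z$, and points $a_\sigma\in\sigma^\circ\cap\tG^n$. Let $Z'\neq0$ be a layered cycle with $0\le Z'\le Z$. Choose a component $W$ of some $Z'_b$ with $\delta(W)$ as small as possible, say with $b\in\sigma^\circ$. Then $W$ is a component of $Z_\sigma$, so $a_\sigma-b\in N_W$ by Lemma~\ref{along}. Applying \eqref{coset} to $Z'$ gives $Z'_{a_\sigma}\ne0$. Thus the number of nonzero effective summands in a decomposition of $Z$ is at most the sum of all coefficients of all the $Z_\sigma$. This proves existence.

Now let $Z$ be separable, and let $Z',Z''$ be layered cycles between $0$ and $Z$. As $W$ runs over the components of $Z_a$, the effective cycles $[\inn_vW]$ add up to $Z_{a+\ve v}$, so no two of them share a component. It follows that the coefficientwise minimum $Z'\wedge Z''$ satisfies C2, and hence is a layered cycle. If $Z'$ is irreducible, this minimum is $0$ or $Z'$. So two irreducible summands of $Z$ having a common component at some point are equal. Uniqueness follows.
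\end{proof}

\section{The lifting theorem}\label{lifting}

\begin{thm}[Lifting]\label{lift}
Every layered $d$-cycle is the layered tropicalization of a $d$-cycle on $T_K$.
\end{thm}

\begin{rem}\label{equal}
If the valuation ring contains a copy of $k$ mapping identically to the residue field, as for Puiseux series, then $\prim Wa=\Lay(t^aW_K)$, and Theorem~\ref{free} suffices. In general $W$ need not be the reduction of a variety over $K$. We then cut out $W$ by one equation inside a cylinder. Lifting that equation creates unwanted components at other tropical points, and the task is to show that they are simpler than $W$.
\end{rem}

\subsection{The type of a subvariety}

\begin{defn}\label{type}
Let $W\subseteq T_k$ be a $d$-dimensional subvariety that is not a cylinder, and let $0\le e\le d$. We say that $W$ is \textbf{of type} $e$ if there is a decomposition $T=T'\times T''$ with $\dim T''=d+1-e$, such that the closure $V$ of the projection of $W$ to $T'$ has dimension at most $e$.
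\end{defn}

A subvariety may be of several types. When $n\ge1$, every such $W$ is of type $d$.

\begin{lem}\label{drop}
In the notation of Definition~\ref{type}, $\dim V=e$, so that $W$ is a prime divisor of $V\times T''$. If $V$ is a cylinder, then $e\ge1$ and $W$ is also of type $e-1$.
\end{lem}

\begin{proof}
If $\dim V<e$, then $V\times T''$ has dimension at most $d$ and contains $W$. So it equals $W$, which is then a cylinder since $\dim T''\ge1$, contrary to hypothesis. If $V=\overline V\times\mathbb G_m$, move the factor $\mathbb G_m$ from $T'$ to $T''$.
\end{proof}

\begin{lem}\label{presc}
Let $0\ne g\in k[T]$, let $B$ be a finite set of nonzero points of $\tG^n$, and let $X_1,\dots,X_r$ be subvarieties of $T_K$. There is $f\in K[T]$, nonzero on every $X_i$, such that $\nu_f(0)=0$, $\inn_0f=g$, and $\inn_bf$ is a monomial for each $b\in B$.
\end{lem}

\begin{proof}
Lift the nonzero coefficients of $g$ to units of the valuation ring, obtaining $\tilde g$. If $B\ne\emptyset$, choose $u\in\Int^n$ with $\langle u,b\rangle\ne0$ for all $b\in B$, choose $c$ with $\nu(c)<0$, and add $c(\lm^{Mu}+\lm^{-Mu})$ to $\tilde g$. The new terms are strictly dominated at $0$. For large $M$, one of them strictly dominates all other terms at each $b\in B$.

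Adding a constant of sufficiently negative $\nu$-value changes none of these values and initial forms. There are infinitely many such constants, and each $X_i$ excludes at most one.
\end{proof}

\subsection{Proof of Theorem~\ref{lift}}

We induct on $n$, for all $d$ at once. The case $n=0$ is trivial, so let $n\ge1$. By Theorem~\ref{free}, it is enough to lift each $\prim Wa$.

If $W=\overline W\times\mathbb G_m$ and $a=(\bar a,a_n)$, then by induction $\prim{\overline W}{\bar a}=\Lay(\overline X)$ for some cycle $\overline X$. Lemma~\ref{stab}(iii) gives $\prim Wa=\Lay(\overline X\times\mathbb G_m)$. Thus the primary cycles of all cylinders lift.

For the other subvarieties we use a second induction. Let $W$ be of type $e$, with $T=T'\times T''$ and $V$ as in Definition~\ref{type}. Assume that the primary cycles of all $d$-dimensional subvarieties of a smaller type lift; for $e=0$ this is no assumption. By Lemma~\ref{drop}, we may suppose that $V$ is not a cylinder. Since $\Lay(t^aX)_b=\Lay(X)_{b-a}$, we may also suppose that $a=0$.

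\medskip\noindent\textbf{Step 1: Lifting the base.}
Since $\dim T'<n$, there is an $e$-cycle $\sum_ic_iX'_i$ on $T'_K$, with the $X'_i$ subvarieties, such that
\begin{equation}\label{base}
\sum_ic_i\Lay(X'_i)=\prim V0 .
\end{equation}
Let $\mcF$ be the set of pairs $(V_1,b')$ such that $V_1$ is a component of $\Lay(X'_i)_{b'}$ for some $i$, and is not a cylinder. This set is finite, by Corollary~\ref{vertex}, and it contains $(V,0)$. It also contains pairs that cancel in \eqref{base}. We must choose the equation of $W$ so that this cancellation persists.

\medskip\noindent\textbf{Step 2: Lifting the equation.}
Let $\mu$ denote the coordinates on $T''$. The prime divisor $W$ of $V\times T''$ dominates $V$, so it corresponds to a prime element of the factorial ring $k(V)[T'']$. Clearing denominators, write this element as
$$g=\sum_{u\in U}g_u\mu^u,$$
where each $g_u\in k[T']$ is nonzero on $V$. On $V\times T''$, the function $g$ has order $1$ along $W$, and order $0$ along every other prime divisor dominating $V$.

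By prime avoidance, some $h$ in the ideal of $V$ is nonzero on each $V_1\ne V$ with $(V_1,0)\in\mcF$. Adding a general scalar multiple of $h$ to each $g_u$, we may assume that the $g_u$ are nonzero on these $V_1$ as well.

Apply Lemma~\ref{presc} on $T'$ to each $g_u$, taking for $B$ the nonzero points occurring in $\mcF$. We obtain $f_u\in K[T']$, nonzero on every $X'_i$, with $\nu_{f_u}(0)=0$ and $\inn_0f_u=g_u$, such that $\inn_{b'}f_u$ is nonzero on $V_1$ for every $(V_1,b')\in\mcF$. Put
$$f:=\sum_{u\in U}f_u\mu^u,\qquad X:=\sum_ic_i\,\dv f|_{X'_i\times T''}.$$
Each $X'_i\times T''$ has dimension $d+1$, so $X$ is a $d$-cycle. For $b=(b',b'')$, the form $\inn_bf$ is the sum of the terms $(\inn_{b'}f_u)\mu^u$ over a nonempty subset of $U$. Consequently,
\begin{equation}\label{good}
\inn_bf\text{ is nonzero on }V_1\times T''\quad\text{whenever }(V_1,b')\in\mcF.
\end{equation}

\medskip\noindent\textbf{Step 3: The components over $\mcF$.}
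Let $(V_1,b')\in\mcF$ and $b=(b',b'')\in\tG^n$. Let $W_1$ be a prime divisor of $V_1\times T''$ that dominates $V_1$ and is not a cylinder. We claim that the coefficient of $W_1$ in $\Lay(X)_b$ is $1$ if $(W_1,b)=(W,0)$, and is $0$ otherwise.

The only possible component of $\inn_b(X'_i\times T'')=\inn_{b'}X'_i\times T''$ containing $W_1$ is $V_1\times T''$. By \eqref{good}, Proposition~\ref{known}(iv) applies for each $i$. Summing over $i$ and using \eqref{base}, we find that the coefficient in question is
$$\big(\text{the coefficient of $V_1$ in }[\inn_{b'}V]\big)\cdot\ord_{W_1}\big((\inn_bf)|_{V_1\times T''}\big).$$
Neither $V$ nor $V_1$ is a cylinder. So by Lemma~\ref{triang}, the first factor is $1$ for $(V_1,b')=(V,0)$, and vanishes otherwise.

Suppose then that $(V_1,b')=(V,0)$. As $\nu_{f_u}(0)=0$ for all $u$, the form $\inn_bf$ is the sum of those $g_u\mu^u$ for which $\langle u,b''\rangle$ is maximal. If $b''\ne0$, its zero set in $V\times T''$ is invariant under a subtorus of $T''$ of positive dimension. All components of this zero set are cylinders, so the second factor vanishes. If $b''=0$, then $\inn_bf=g$, and the claim follows from the choice of $g$.

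\medskip\noindent\textbf{Step 4: The remaining components.}
Let $W_1$ be any component of some $\Lay(X)_b$ that is not a cylinder. It is contained in $\inn_{b'}X'_i\times T''$ for some $i$. Hence the closure $V_1$ of its projection to $T'$ has dimension at most $e$. By Lemma~\ref{drop} the dimension is exactly $e$, so $V_1$ is a component of $\inn_{b'}X'_i$.

If $V_1$ is not a cylinder, then $(V_1,b')\in\mcF$, and Step 3 gives $(W_1,b)=(W,0)$. If $V_1$ is a cylinder, then $W_1$ is of type $e-1$, by Lemma~\ref{drop}. In view of Corollary~\ref{vertex}, the primary decomposition of $\Lay(X)$ therefore has the form
$$\Lay(X)=\prim W0+\sum_jm_j\prim{W_j}{b_j},$$
where each $W_j$ is a cylinder or is of type $e-1$. Every term of the last sum lifts, and hence so does $\prim W0$. This completes both inductions. \qed

\subsection{Consequences}

\begin{cor}
The group of $d$-cycles on $T_K$, modulo those whose initial cycles all vanish, is isomorphic to the free Abelian group of Theorem~\ref{free}. In particular, it depends only on $k$ and $\tG$, and not on the characteristic of $K$.
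\end{cor}

\begin{proof}
Combine Theorems~\ref{free} and~\ref{lift}.
\end{proof}

Thus any linear identity satisfied by the initial cycles of all $d$-dimensional subvarieties holds for every layered $d$-cycle. The balancing condition is an instance, which is why it does not appear among the axioms.

\begin{cor}\label{ci}
For every layered $d$-cycle $Z$ with $d<n$, there are an effective cycle $X$ and a complete intersection $Y$ in $T_K$ such that
$$Z+\Lay([Y])=\Lay(X).$$
\end{cor}

\begin{proof}
Write $Z=\Lay(X_+-X_-)$ with $X_\pm$ effective and $X_-\ne0$. Let $I$ be the ideal of the support of $X_-$, and $m$ the largest coefficient of $X_-$. The ideal $I^m$ contains a regular sequence of length $n-d$. The scheme $Y$ that it defines has multiplicity at least $m$ along each component of $X_-$. Take $X=X_++[Y]-X_-$.
\end{proof}

\section{Polynomials in several indeterminates}\label{poly}

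We identify two nonzero elements of $K[T]$ when they define the same layered function \eqref{eval}, i.e., when their values $\nu_f(a)$ and initial forms $\inn_af$ agree for all $a$. The classes form the multiplicative monoid $\mcP$ of \textbf{layered polynomials}. These are the Laurent polynomial functions over $R(k,\tG)$ whose coefficients have nonzero layers. Each $f\in\mcP$ has the effective layered divisor
$$D(f):=\big(\dv(\inn_af)\big)_{a\in\tG^n}=\Lay(\dv f),$$
and $D(fg)=D(f)+D(g)$.

\begin{defn}
A layered polynomial is \textbf{$a$-primary} if it has the form
$$p_{[a]}:=\sum_u\xl{(-\langle u,a\rangle)}{p_u}\,\lm^u,\qquad\text{where }\ 0\neq p=\sum_up_u\lm^u\in k[T].$$
It is \textbf{irreducible primary} if $p$ is irreducible in $k[T]$. A layered polynomial is \textbf{separable} if all of its initial forms are squarefree.
\end{defn}

All the monomials of $p_{[a]}$ have the same $\nu$-value at $a$. For $n=1$ this is the notion of primary polynomial in \cite[\S7]{IKR}, up to a monomial factor. Note that $D(p_{[a]})=\prim{\dv p}{a}$.

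\subsection{Divisibility}

\begin{prop}\label{divide}
Let $f,g\in\mcP$. Then $g$ divides $f$ iff $D(g)\le D(f)$. Moreover, $D(g)=D(f)$ iff $f$ is a monomial times $g$.
\end{prop}

\begin{proof}
Necessity is clear in both assertions. Suppose $D(g)\le D(f)$. Then $h_a:=\inn_af/\inn_ag$ is a Laurent polynomial for $a\in\tG^n$. This quotient is constant on the open cells of a subdivision, so it is a Laurent polynomial for all $a\in\Real^n$. Put $\varphi:=\nu_f-\nu_g$. For each $a$ and all small $v\in\Real^n$,
\begin{equation}\label{local}
\varphi(a+v)=\varphi(a)+\max_{u\in\Newt(h_a)}\langle u,v\rangle,\qquad h_{a+v}=\inn_vh_a,
\end{equation}
where $\Newt$ is the Newton polytope, since the corresponding identities hold for $f$ and $g$. So $\varphi$ is locally convex, and hence convex.

For $u\in\Int^n$, let $P_u:=\{a:u\in\Newt(h_a)\}$. By \eqref{local}, this is the set where $\varphi-\langle u,\cdot\rangle$ attains its minimum, so it is convex. It is a union of open cells, and is empty for all but finitely many $u$. When it is nonempty, the minimum $\gamma_u$ therefore lies in $\tG$.

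If $a$ and $a+v$ lie in $P_u$, with $v$ small, then $u$ lies on the face of $\Newt(h_a)$ selected by $v$. So $\lm^u$ has the same coefficient in $h_a$ and in $h_{a+v}$. This coefficient is thus a constant $\ell_u$ on $P_u$. Put
$$h:=\sum_{P_u\ne\emptyset,\ \ell_u\ne0}\xl{\gamma_u}{\ell_u}\lm^u .$$
We have $\gamma_u+\langle u,a\rangle\le\varphi(a)$, with equality exactly on $P_u$. Hence $\nu_h=\varphi$ and $\inn_ah=h_a$ for all $a$, which says that $f=gh$.

If $D(g)=D(f)$, then every $\inn_ah$ is a monomial. So $\nu_h$ has no corners, and $h$ is a monomial.
\end{proof}

\begin{cor}[Nullstellensatz for one equation]
If $f$ has layer $0$ at every point where $g$ has layer $0$, then $g$ divides a power of $f$.
\end{cor}

\begin{proof}
By \eqref{eval} and Hilbert's Nullstellensatz, $\inn_ag$ divides a power of $\inn_af$ for each $a$. Only finitely many pairs of initial forms occur, so one exponent serves for all $a$.
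\end{proof}

\subsection{Unique factorization}

\begin{thm}\label{factor} $ $
\begin{enumerate}
\item The map $D$ identifies $\mcP$, modulo monomials, with the monoid of effective layered $(n-1)$-cycles.
\item In the group of fractions of $\mcP$, every $f\in\mcP$ is a monomial times a product
$$\prod_j\big((p_j)_{[a_j]}\big)^{m_j},\qquad 0\neq m_j\in\Int,$$
of irreducible primary polynomials, no two of which differ by a monomial factor. The factors (up to monomials) and their exponents are unique.
\item A separable layered polynomial is a product of irreducible elements of $\mcP$, uniquely up to order and monomial factors.
\end{enumerate}
\end{thm}

\begin{proof}
The monoid $\mcP$ is cancellative, since $k[T]$ is a domain. The primary $(n-1)$-cycles are exactly the $D(p_{[a]})$ with $p$ irreducible. So by Theorem~\ref{free}, every layered divisor has the form $D(f)-D(g)$. If it is effective, then $f=gh$ by Proposition~\ref{divide}, and the divisor is $D(h)$. The same proposition gives injectivity modulo monomials, proving (i). Now (ii) is Theorem~\ref{free}, and (iii) is Proposition~\ref{sep}.
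\end{proof}

The decomposition can be read off from $f$ itself. The domains of linearity of $\nu_f$ and their faces form a subdivision adapted to $D(f)$. For each cell $\sigma$, let $f_\sigma$ be the sum of the monomials of $f$ that dominate on $\sigma$.

\begin{cor}\label{explicit}
If $\Newt(f)$ has dimension $n$, then, up to a monomial factor,
$$f\cdot\prod_{\substack{\sigma\ \mathrm{bounded}\\ \dim\sigma\ \mathrm{odd}}}f_\sigma\ =\prod_{\substack{\sigma\ \mathrm{bounded}\\ \dim\sigma\ \mathrm{even}}}f_\sigma .$$
\end{cor}

\begin{proof}
The cells contain no lines, and $D(f_\sigma)=\prim{D(f)_\sigma}{a_\sigma}$. Apply Theorem~\ref{formula} and Proposition~\ref{divide}.
\end{proof}

\begin{rem}
The positive sorting semirings $L=\mathbb N$, $\Q_{>0}$ and $\Real_{>0}$ of \cite{IKR} are covered by taking $k=\mathbb C$. Indeed, $L^n$ is Zariski dense in $T_k$, so the polynomial functions over $R(L,\tG)$ form a submonoid of $\mcP$. The factors $f_\sigma$ in Corollary~\ref{explicit} have their layers in $L$, although the irreducible factors in Theorem~\ref{factor} may require complex layers.
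\end{rem}

\section{Major examples}\label{majex}

\subsection{Polynomials}

\begin{exampl}
For $n=1$ the prime divisors of $T_k$ are points, and none is a cylinder. By Corollary~\ref{vertex}, all exponents in Theorem~\ref{factor}(ii) are positive. Collecting the factors with the same $a$ gives Sheiner's primary decomposition.
\end{exampl}

\begin{exampl}
Let $n=2$, take $c\in K$ with $\nu(c)<0$ and $s(c)=1$, and put
$$A=1+\lm_2+c\lm_1,\quad B=1+\lm_2+c\lm_1^{-1},\quad C=1+\lm_2+c\lm_1+c\lm_1^{-1},\quad E=1+\lm_2 .$$
In $K[T]$ we have $AB=CE+c^2$, and $CE$ has constant term $1$. Hence $AB=CE$ in $\mcP$, and all layers involved are positive integers in characteristic zero. The Newton polytopes of $A$ and $B$ are unimodular triangles, and that of $E$ is a unit segment. So $A$, $B$ and $E$ are irreducible and pairwise non-associate, and factorization into irreducibles is not unique.

On the other hand, $A$, $B$ and $E$ are irreducible primary, and the unique primary decomposition of $C$ is $ABE^{-1}$. The two vertices of the tropical curve of $C$ give $A$ and $B$, and its bounded edge gives $E^{-1}$. Thus negative exponents are needed in Theorem~\ref{factor}(ii). Separability is needed in (iii): here $\inn_0(AB)=(1+\lm_2)^2$.
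\end{exampl}

\subsection{Cycles of higher codimension}

\begin{exampl}
Let $Z$ be an effective layered $1$-cycle, and let $K$ be a field of Puiseux series of characteristic zero. By Lemma~\ref{along}, $Z_\sigma=0$ when $\dim\sigma\ge2$, and on an edge the components of $Z_\sigma$ are translates of one-dimensional subtori. Theorem~\ref{formula} and Remark~\ref{equal} give the explicit lift
$$X=\sum_{\text{vertices }\sigma}t^{a_\sigma}(Z_\sigma)_K\ -\sum_{\text{bounded edges }\sigma}t^{a_\sigma}(Z_\sigma)_K .$$
So $Z$ has an effective lift once translated subtori are added along the lines spanned by its bounded edges, whatever its genus.
\end{exampl}

\begin{exampl}
Let $K$ have characteristic $0$ and residue characteristic $2$. Let $W\subset\mathbb G_m^7$ be the torus part of a $3$-dimensional subspace of $k^7$ representing the Fano matroid. By Theorem~\ref{lift}, there is a $3$-cycle $X$ over $K$ with
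$$\inn_aX=[\inn_aW]\qquad\text{for every }a\in\tG^7 .$$
Yet no positive multiple of $\prim W0$ has an effective lift. The support of such a lift would tropicalize to the Bergman fan of the Fano matroid. By a theorem of Yu \cite{Yu}, that matroid would be algebraic over $K$. By a theorem of Ingleton \cite{In}, it would then be representable over a field of characteristic $0$, which it is not. Thus the signs in Theorem~\ref{lift} are necessary even for primary cycles, and even after passing to multiples.
\end{exampl}

\end{document}
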